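\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\h}{h^{\rm eff}}
\newcommand{\HN}{H^{\rm N}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{\Large\textsc{Sharp error bounds for the weak coupling limit\\ of the renormalized Nelson model}}
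\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the weak coupling limit $\mu\to\infty$, the particles of the renormalized massless Nelson model decouple from the field and attract one another through the Coulomb potential. We determine the exact order of the error for any number of particles. For data in $H^s$, $0\le s\le2$, and times up to $t\in[1,\mu]$, it is $(\ln\mu/\mu)^{1/2}+(t/\mu)^{s/2}$. At fixed time we also find the leading constant. The Coulomb dynamics is valid precisely for $t\ll\mu$. After a renormalization of the mass it remains valid for $t\ll\mu^2$.
\end{abstract}

\section{Introduction}

Charges that are slow compared with the field they generate should feel that field only through an instantaneous Coulomb force. This article determines how accurate this picture is, and for how long it holds, in the massless Nelson model without cutoffs. For $n\ge1$ particles the formal Hamiltonian is
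\begin{equation}
\sum_{j=1}^n(-\Delta_{x_j})+\mu\int|k|\,a_k^*a_k\,dk+\mu^{1/2}\sum_{j=1}^n\int\frac{dk}{\sqrt{|k|}}\big(e^{-ikx_j}a_k^*+e^{ikx_j}a_k\big),
\end{equation}
and we consider the weak coupling limit $\mu\to\infty$ of Davies \cite{Davies}. C\'ardenas and Mitrouskas \cite{CM} derived the Coulomb dynamics from the renormalized model in this limit. Up to logarithms, their error is $\mu^{-1/12}$ in norm and their time scale is $\mu^{1/6}$. We replace both by the optimal ones.

\subsection{The renormalized massless Nelson model}

Let $\mathscr H=L^2(\R^{3n})\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$. Write $X=(x_1,\dots,x_n)$, $p_j=-i\nabla_{x_j}$, $P=(p_1,\dots,p_n)$, $T=d\Gamma(|k|)$ and $\phi(g)=a(g)+a^*(g)$. For a function $g(k)$ put $g_j=e^{-ikx_j}g$ and $g_X=\sum_jg_j$. The Hamiltonian with ultraviolet cutoff $\Lambda$ and its counterterm are
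\begin{align}
H^{\rm N}_\Lambda&=P^2+\mu T+\phi\big((G\one_{|k|\le\Lambda})_X\big),\qquad G(k)=\mu^{1/2}|k|^{-1/2},\\
E_\Lambda&=n\big(4\pi\mu\ln(1+\Lambda/\mu)+e_0\big).\label{E}
\end{align}
The number $e_0>0$ is given in \eqref{e0} and depends on neither $\mu$ nor $\Lambda$. As $\Lambda\to\infty$, the operators $H^{\rm N}_\Lambda+E_\Lambda$ converge in the strong resolvent sense to the renormalized Nelson Hamiltonian $\HN$ \cite{Nelson,GW,CM}. The argument is recalled in the appendix for large $\mu$, which is all we need.

\begin{remark}
In the arXiv version of \cite{CM}, where $n=2$, the same number $e_0$ is added once instead of twice. Each particle contributes $-e_0$ to the energy, see \eqref{Se} below and \cite[Theorem 2]{HHS}, so \eqref{E} is the normalization that leaves no constant in the limit. The difference is only a phase $e^{-ite_0}$, and we read the result of \cite{CM} with the normalization \eqref{E}.
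\end{remark}

\subsection{Main results and discussion}

On $H^2(\R^{3n})$ define
\begin{equation}
\h=P^2-W,\qquad W=\sum_{i<j}\frac{4\pi^2}{|x_i-x_j|}.
\end{equation}
We measure the error of the Coulomb approximation by
\begin{equation}
D(t)\vp=\big(e^{-it\HN}-e^{-it\h}\otimes\one\big)\vp\otimes\Omega,\qquad
\mathcal E_s(\mu,t)=\sup_{|t'|\le t}\ \sup_{\|\vp\|_{H^s}=1}\|D(t')\vp\|.
\end{equation}

\begin{theorem}[Optimal error]\label{thm:main}
Let $n\ge1$ and $s\ge0$. There are $C,\mu_0>1$ such that for all $\mu\ge\mu_0$ and $t\ge1$
\begin{equation}
C^{-1}\delta\le\mathcal E_s(\mu,t)\le C\delta,\qquad
\delta=\min\Big\{1,\ \Big(\frac{\ln\mu}{\mu}\Big)^{1/2}+\Big(\frac t\mu\Big)^{\min\{s,2\}/2}\Big\}.
\end{equation}
In particular, for all $t\in\R$,
\begin{equation}\label{H1H2}
\|D(t)\vp\|^2\le C\,\frac{\ln\mu+|t|}{\mu}\,\|\vp\|_{H^1}^2,\qquad
\|D(t)\vp\|^2\le C\Big(\frac{\ln\mu}{\mu}+\frac{t^2}{\mu^2}\Big)\|\vp\|_{H^2}^2 .
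\end{equation}
\end{theorem}

At fixed time, the leading term of the error is the same for all normalized states of finite energy.

\begin{theorem}[Leading constant]\label{thm:const}
For every $\vp\in H^1(\R^{3n})$ and every $t\ne0$,
\begin{equation}
\lim_{\mu\to\infty}\frac{\mu}{\ln\mu}\,\|D(t)\vp\|^2=8\pi n(n+1)\|\vp\|^2 .
\end{equation}
\end{theorem}

The growth in $t$ comes from the renormalization of the mass and of the rest energy. With the $\mu$-independent number $e_1$ of \eqref{e1}, let
\begin{equation}
h_\mu=\Big(1-\frac{8\pi}{3\mu}\Big)P^2-W+\frac{ne_1}{\mu}.
\end{equation}

\begin{theorem}[Longer times]\label{thm:long}
There are $C,\mu_0>1$ such that for all $\mu\ge\mu_0$, $t\in\R$ and $\vp\in H^2(\R^{3n})$
\begin{equation}
\Big\|\big(e^{-it\HN}-e^{-ith_\mu}\otimes\one\big)\vp\otimes\Omega\Big\|^2\le C\,\frac{\ln\mu}{\mu}\,\|\vp\|^2+C\,\frac{1+|t|}{\mu^2}\,\|\vp\|_{H^2}^2 .
\end{equation}
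\end{theorem}

\begin{corollary}[Optimal time scale]\label{cor}
Let $0\ne\vp\in L^2(\R^{3n})$ and $t_\mu>0$. Then $\sup_{|t|\le t_\mu}\|D(t)\vp\|\to0$ as $\mu\to\infty$ if and only if $t_\mu/\mu\to0$.
\end{corollary}

Theorem \ref{thm:const} has a simple interpretation. The bare particles quickly acquire a boson cloud of weight $4\pi n(n+1)\ln\mu/\mu$, and in doing so they emit radiation of the same weight. Both are missing from the vacuum approximation. We expect the scale $\mu^2$ in Theorem \ref{thm:long} to be optimal too, since the Darwin interaction has size $\mu^{-2}$, but we do not prove this.

We turn to earlier work. Davies \cite{Davies} proved convergence at fixed cutoff. Hiroshima \cite{H98,H99} let the cutoff grow with $\mu$, and Gubinelli, Hiroshima and L\H orinczi \cite{GHL} treated the semigroup of the renormalized massive model. These results give no rate. The closest result, and to our knowledge the best one so far, is \cite[Theorem 1.2]{CM}: for $n=2$ and $\|\vp\|=1$,
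\begin{equation}
\|D(t)\vp\|^2\le C(1+|t|)\,\mu^{-1/6}\ln\mu\ \|\vp\|_{H^2}.
\end{equation}
Since $\|\vp\|_{H^1}^2\le\|\vp\|\|\vp\|_{H^2}$, the first bound in \eqref{H1H2} raises the exponent from $1/6$ to $1$ under a weaker hypothesis. For one particle with a fixed cutoff, the same authors \cite{CM2} derived a modified dispersion relation, with an upper bound in which the term $(\ln\mu/\mu)^{1/2}$ already appears. Table \ref{tab} summarizes the comparison.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|l|}\hline
\textit{Particles}&\textit{UV cutoff}&\textit{Error at fixed time}&\textit{Times}&\\\hline
any $n$&$\Lambda<\infty$&$o(1)$&$t=O(1)$&\cite{Davies}\\\hline
$n=1$&$\Lambda<\infty$&$\mu^{-1/2}$&$t\ll\mu^{1/2}$&\cite{CM2}\\\hline
$n=2$&$\Lambda=\infty$&$\mu^{-1/12}$&$t\ll\mu^{1/6}$&\cite{CM}\\\hline
any $n$&$\Lambda=\infty$&$\mu^{-1/2}$ (sharp)&$t\ll\mu$ (sharp)&Theorem \ref{thm:main}, for $\h$\\\hline
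any $n$&$\Lambda=\infty$&$\mu^{-1/2}$ (sharp)&$t\ll\mu^2$&Theorem \ref{thm:long}, for $h_\mu$\\\hline
\end{tabular}
\caption{Norm approximations of the dynamics for massless bosons. Logarithms are omitted.}\label{tab}
\end{table}

Two other lines of work are related. Teufel \cite{Teufel} and Tenuta and Teufel \cite{TT} obtained a renormalized mass and the Darwin term in a different scaling and with a cutoff. Hainzl, Hirokawa and Spohn \cite{HHS} expanded the ground state energy of a one-electron atom in the Nelson model without cutoffs. In other units, the coefficients $e_0$, $e_1$ and $8\pi/3$ occur in their expansion, and our one-particle trial vectors are modelled on their perturbative ground state.

\medskip
\textit{Outline of the proof.} As in \cite{CM}, we start with Gross' dressing transformation. We apply it down to very small momenta, so that the Coulomb potential appears explicitly. This costs $(\ln\mu/\mu)^{1/2}$. We then estimate the resolvent of the dressed Hamiltonian. A trial state that solves the resolvent equation up to $O(\mu^{-1})$ determines the vacuum block of the resolvent up to $O(\mu^{-2})$. The remaining blocks matter for the dynamics only at low energy. There we control them by the pull-through formula \cite{Fr} and by the absence of dipole radiation for equal masses and charges. Finally, complex dilation \cite{AC} shows that the emitted radiation becomes orthogonal to the cloud, which gives the leading constant.

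\smallskip
\textit{Organization of the article.} Section \ref{sec:dressed} describes the dressed Hamiltonian, and Section \ref{sec:prelim} collects integral and operator bounds. Section \ref{sec:proof} deduces the main results from three estimates and then proves these. The dressing identity is derived in the appendix.

\subsection{Notation}

\noindent- Constants $C,c>0$ depend only on $n$ and $s$, unless stated otherwise. We set $\ve=(\ln\mu/\mu)^{1/2}$.

\noindent- We write $\omega(k)=|k|$, $N=d\Gamma(1)$, $\Pf=d\Gamma(k)$ and $\check g(x)=\int e^{ikx}g(k)\,dk$. The isometry $\iota$ is given by $\iota\vp=\vp\otimes\Omega$. Products of two vector-valued objects are contracted.

\noindent- The free Hamiltonian is $K=P^2+\mu T$, with form domain $\mathcal Q$. We regard forms as maps $\mathcal Q\to\mathcal Q^*$. For a parameter $\lambda\ge1$ we put
\[
\|\Psi\|_\pm=\|(K+\lambda)^{\pm1/2}\Psi\|,
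\]
and $O_-(a)$ denotes an element $\Psi\in\mathcal Q^*$ with $\|\Psi\|_-\le Ca$.

\section{The dressed Hamiltonian}\label{sec:dressed}

For $0<\sigma\le\mu^{-1}$ let
\begin{equation}
b=\frac{G}{k^2+\mu|k|},\qquad f=kb,\qquad \theta=1-e^{-|k|/\sigma},\qquad
U_\sigma=e^{a^*((\theta b)_X)-a((\theta b)_X)}.
\end{equation}
The infrared regularization $\theta$ is analytic in $|k|$, which will be needed in Section \ref{sec:escape}. For a vector-valued function $g$ set
\[
I(g)=\sum_j\Big(2a^*(g_j)\cdot p_j+2p_j\cdot a(g_j)+2a^*(g_j)\cdot a(g_j)+a(g_j)^2+a^*(g_j)^2\Big).
\]
The following is a variant of \cite[Lemma 2.1]{CM}, which goes back to \cite{Nelson,GW}.

\begin{lemma}\label{lem:dress}
For large $\mu$ we have $\HN=U_\sigma^*H_\sigma U_\sigma$, where $H_\sigma$ has form domain $\mathcal Q$ and
\begin{equation}\label{Hsigma}
H_\sigma=K+I(\theta f)+\phi_\sigma+\sum_{i<j}\check v_\sigma(x_i-x_j)+ne_0+n\int(1-\theta)^2Gb\,dk .
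\end{equation}
Here $\phi_\sigma=\phi(((1-\theta)G)_X)$ and $v_\sigma=2\mu\omega\theta^2b^2-4\theta Gb$.
\end{lemma}

Note that $\mu\omega b^2\le Gb\le|k|^{-2}$. Most of our analysis concerns the operator obtained by setting $\theta=1$ in \eqref{Hsigma}. With $A_j=a(f_j)$ it reads
\begin{align}
&H=K+V+ne_0+I^\od+I^\ev,\qquad I^\od=\sum_jI_j^\od,\qquad I^\ev=\sum_jI^\ev_j,\\
&I_j^\od=2A_j^*\cdot p_j+2p_j\cdot A_j,\qquad I_j^\ev=2A_j^*\cdot A_j+A_j^2+A_j^{*2},\\
&V=\sum_{i<j}\check v(x_i-x_j),\qquad v(k)=-\frac2{|k|^2}+\frac2{(\mu+|k|)^2}.\label{v}
\end{align}
The superscripts indicate whether the boson number changes by an odd or an even amount. The first term of $v$ produces exactly $-W$.

The bosons that still accompany a single particle after dressing are described by three vectors in $\mathcal F$. With $A=a(f)$ and $L=\Pf^2+\mu T$ they are
\begin{equation}\label{cloud}
\eta=-L^{-1}A^{*2}\Omega,\qquad \xi=2L^{-1}(A^*\cdot\Pf+\Pf\cdot A)\eta,\qquad \zeta=-2(L+1)^{-1}A^*\Omega .
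\end{equation}
Thus $\eta$ has two bosons, $\xi=\xi^{(1)}+\xi^{(3)}$ has one or three, and the three components of $\zeta$ have one. Under reflection of all momenta, $\eta$ and $\xi$ are even and $\zeta$ is odd. We define
\begin{align}
e_0&=\|L^{1/2}\eta\|^2=\int_{\R^6}\frac{2\,(k\cdot\ell)^2\,dk\,d\ell}{|k|^3(1+|k|)^2\,|\ell|^3(1+|\ell|)^2\,\big(|k|+|\ell|+(k+\ell)^2\big)},\label{e0}\\
e_1&=\mu\big(2\|A\eta\|^2-\|L^{1/2}\xi\|^2\big).\label{e1}
\end{align}
Both are finite by Lemma \ref{lem:cloud}. They do not depend on $\mu$, because the dilation $k\mapsto\mu k$ turns $A$, $\Pf$, $L$ into $\mu^{1/2}$, $\mu$, $\mu^2$ times their values at $\mu=1$.

\section{Preliminary estimates}\label{sec:prelim}

In this section $\mu,\lambda\ge1$.

\subsection{Integral estimates}

\begin{lemma}\label{lem:int}
We have $|f|^2\le\min\{\mu^{-1}|k|^{-1},\mu^{-1/2}|k|^{-3/2}\}$. For $0<a<2$ and $\nu=\lambda+\mu|k|$,
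\begin{equation}
\int\frac{|f|^2}{\omega^a}=C_a\mu^{1-a},\qquad\int|f|^4=\frac C\mu,\qquad
\int\frac{|f|^2}{\nu^{3/2}}\le\frac C{\mu^2},\qquad\int\frac{|f|^2}{\nu^3}\le\frac C{\lambda\mu^3}.
\end{equation}
\end{lemma}
\begin{proof}
Use $|f|^2=\mu|k|^{-1}(\mu+|k|)^{-2}$. The first two integrals are computed by substituting $k=\mu\ell$, and the third follows from the first. In the last one use $|f|^2\le(\mu|k|)^{-1}$ and $k=\lambda\ell/\mu$.
\end{proof}

The next lemma controls all processes in which bosons pass from one particle to another.

\begin{lemma}\label{lem:hardy}
Let $i\neq j$ and $|g(k)|\le M|k|^{-a}$, and write $\check g$ for $\check g(x_i-x_j)$. Then
\begin{align}
\|\check gu\|&\le CM\|Pu\|&&\text{if }a=2,\label{hardy2}\\
|\la u',\check gu\ra|&\le CM\|Pu'\|\|Pu\|&&\text{if }a=1,\label{hardy1}\\
|\la u,\check gu\ra|&\le CM\|u\|_{H^2}^2&&\text{if }a=0.\label{hardy0}
\end{align}
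In \eqref{hardy2}, $g$ may take values in a Hilbert space.
\end{lemma}
\begin{proof}
In momentum space, $\check g$ is a convolution with $g$ in the relative momentum of the two particles. The left sides can therefore only increase if we replace $g,\hat u,\hat u'$ by $M|k|^{-a},|\hat u|,|\hat u'|$, while the right sides do not change. For $a=2$ and $a=1$ the potential becomes $CM|x_i-x_j|^{a-3}$, and Hardy's inequality applies. For $a=0$ use $\|\hat u\|_{L^1(\R^3)}\le C\|u\|_{H^2(\R^3)}$ in the relative variable.
\end{proof}

Since $(\mu+|k|)^{-2}\le\min\{(\mu|k|)^{-1},\mu^{-2}\}$, it follows from \eqref{v} that
\begin{equation}\label{VW}
\|Vu\|\le C\|Pu\|,\quad\ \|\iota(V+W)u\|_-\le\frac C\mu\|Pu\|,\quad\ |\la u,(V+W)u\ra|\le\frac C{\mu^2}\|u\|_{H^2}^2 .
\end{equation}

\subsection{Operator estimates}

Put $[g]=\|\omega^{-1/2}g\|+\mu^{-1/4}\|\omega^{-1/4}g\|$. By Lemma \ref{lem:int}, $[f]\le C$.

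\begin{lemma}\label{lem:op}
We have
\begin{align}
\|a(g_j)(\mu T)^{-1/2}\|=\|(\mu T)^{-1/2}a^*(g_j)\|&\le\mu^{-1/2}\|\omega^{-1/2}g\|,\label{a1}\\
\|a^*(g_j)a^*(g_j')\Psi\|_-&\le C[g][g']\big(\|\Psi\|+\mu^{-1}\|\Psi\|_+\big),\label{a2}
\end{align}
where $T$ is inverted on the orthogonal complement of the vacuum.
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second we estimate $\la\Psi,a(g_j)a(g_j')\Phi\ra$ after splitting $g$ and $g'$ at $|k|=\mu$. If one factor, say $g$, is supported in $|k|\le\mu$, then $\|g\|\le\mu^{1/2}[g]$. In this case
\[
\|a^*(g_j)\Psi\|\le[g]\big(\mu^{1/2}\|\Psi\|+\mu^{-1/2}\|\Psi\|_+\big),\qquad\|a(g'_j)\Phi\|\le\mu^{-1/2}[g']\|\Phi\|_+ .
\]
If both are supported in $|k|>\mu$, let $N_>\le T/\mu$ be the number of bosons in that region, and use Nelson's inequality \cite{Nelson}, \cite[Lemma 3.3]{CM},
\[
\|(1+N_>)^{-1/2}a(g_j)a(g'_j)\Phi\|\le C\|\omega^{-1/4}g\|\|\omega^{-1/4}g'\|\|T^{1/2}\Phi\|.\qedhere
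\]
\end{proof}

\begin{lemma}\label{lem:cloud}
Let $\chi$ be $\xi$ or a component of $\zeta$, and let $|\xi|$ denote the pointwise modulus of $\xi$ in momentum space. Then
\begin{align}
&\|\eta\|+\|\chi\|\le C\mu^{-1},\qquad\|L^{1/2}\eta\|\le C,\qquad\|A\eta\|+\|L^{1/2}\chi\|\le C\mu^{-1/2},\label{c1}\\
&|f(k)|\,\|a_k\eta\|\le C\mu^{-3/2}|k|^{-2},\qquad|f(k)|\,\|a_k\chi\|\le C\mu^{-2}|k|^{-2},\label{c2}\\
&\|(\mu T)^{-1/2}A\eta\|+\|(1+\mu T)^{-1/2}\zeta\|+\big\|(\mu T)^{-1/2}a(|f|)^2|\xi|\big\|\le C\mu^{-3/2}.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
In each sector let $F=\prod_l|f(k_l)|$. We have $|\Pf|\le T$, and $T\ge\prod_l|k_l|^{a_l}$ for nonnegative weights $a_l$ with sum one. The definitions and Lemma \ref{lem:int} give, one after the other, the pointwise bounds
\[
|\eta|\le\frac{CF}{\mu T},\quad|A\eta|\le\frac{CF}\mu,\quad|\xi^{(1)}|+|\zeta|\le\frac{CF}{1+\mu T},\quad|\xi^{(3)}|\le\frac{CF}{\mu^2T},\quad a(|f|)^2|\xi|\le\frac{CF}\mu .
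\]
We integrate these with Lemma \ref{lem:int}. For $\eta$, and for $\|L^{1/2}\eta\|^2\le C\int F^2/(\mu T)$, we use the weights $(\frac12,\frac12)$. For $\xi^{(3)}$ we use $(\frac13,\frac13,\frac13)$ in \eqref{c1} and $(\frac12,\frac14,\frac14)$ in \eqref{c2}. This gives everything except the last bound in \eqref{c1}, which follows from \eqref{cloud}, \eqref{a1} and $\|L^{1/2}\eta\|\le C$.
\end{proof}

Write $R_\lambda=(H+\lambda)^{-1}$ and $r_\lambda=(h_\mu+\lambda)^{-1}$.

\begin{lemma}\label{lem:energy}
If $H'$ is one of $H$, $H_\sigma$, $H_\sigma-\phi_\sigma$, then
\begin{equation}\label{form}
\|(H'-K)\Psi\|_-\le C(\lambda^{-1/2}+\mu^{-1/2})\|\Psi\|_+ .
\end{equation}
There are $\lambda_0,\mu_0$ such that the following holds for $\lambda\ge\lambda_0$ and $\mu\ge\mu_0$. First,
\begin{equation}\label{equiv}
\tfrac12(K+\lambda)\le H'+\lambda\le\tfrac32(K+\lambda),\qquad\|(h_\mu-P^2)u\|\le\tfrac12\|(P^2+\lambda)u\| .
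\end{equation}
Second, if $\Psi\in\mathscr H$ has at most one boson, then
\begin{equation}\label{number}
\|(N+1)^{1/2}R_\lambda\Psi\|_+\le C\lambda^{-1/2}\|\Psi\| .
\end{equation}
\end{lemma}
\begin{proof}
We have $\|\omega^{-1/2}(1-\theta)G\|^2=2\pi\mu\sigma$ and $\|(1-\theta)G\|^2=\pi\mu\sigma^2\le\pi\sigma$. Hence
\begin{equation}\label{phisigma}
\|\phi_\sigma\Psi\|\le C\sigma^{1/2}\|\Psi\|_+ .
\end{equation}
The other terms in \eqref{form} are bounded by \eqref{hardy2}, Lemma \ref{lem:op} and duality. Choose $\lambda_0,\mu_0$ so that the factor in \eqref{form} is at most $\frac12$. This gives the first part of \eqref{equiv}. The second follows from Hardy's inequality after enlarging $\lambda_0$ and $\mu_0$. Finally, the $m$-th term of the Neumann series of $R_\lambda\Psi$ around $(K+\lambda)^{-1}\Psi$ has at most $2m+1$ bosons, and its $\|\cdot\|_+$ norm is at most $2^{-m}\lambda^{-1/2}\|\Psi\|$. Summing over $m$ proves \eqref{number}.
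\end{proof}

\section{Proof of the main results}\label{sec:proof}

From now on $\mu\ge\mu_0$. The main results follow from three estimates.

\begin{lemma}[Removing the regularization]\label{lem:remove}
For $0<\sigma\le\mu^{-1}$ and $t\in\R$,
\[
\|(e^{-itH_\sigma}-e^{-itH})\iota\vp\|\le C\big(|t|\sigma^{1/2}+|t|^{1/2}(\sigma/\mu)^{1/4}\big)\|\vp\|_{H^1}.
\]
\end{lemma}

\begin{proposition}[Dressed dynamics]\label{prop:dyn}
For all $t\in\R$,
\[
\|(e^{-itH}\iota-\iota e^{-ith_\mu})\vp\|\le C\mu^{-1}(1+|t|)^{1/2}\|\vp\|_{H^2}.
\]
\end{proposition}

\begin{lemma}[Escape of the radiation]\label{lem:escape}
Let $\sigma=\mu^{-1}$ and $\beta=a^*((\theta b)_X)\iota$. For fixed $t\neq0$ and $u,u'\in L^2(\R^{3n})$ we have $\la\beta u',e^{-itH_\sigma}\beta u\ra=o(\ve^2)$ as $\mu\to\infty$.
\end{lemma}

We will use $\sigma=\mu^{-4}$ and $\sigma=\mu^{-1}$, and we define $\beta$ by the same formula in both cases. For fixed $X$, the vector $U_\sigma\Omega$ is a coherent state, and $\|\theta b\|^2=4\pi\mu^{-1}(\ln(\mu/\sigma)+O(1))$. Therefore
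\begin{equation}\label{U}
\|\beta\|+\|U_\sigma\iota-\iota\|\le C\ve,\qquad\|U_\sigma\iota-\iota-\beta\|\le C\ve^2 .
\end{equation}
Moreover, for $h=\h$ or $h=h_\mu$, Lemma \ref{lem:dress} gives
\begin{equation}\label{undress}
\|(e^{-it\HN}\iota-\iota e^{-ith})\vp\|=\|(e^{-itH_\sigma}U_\sigma\iota-U_\sigma\iota e^{-ith})\vp\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:long}]
The claim is trivial for $|t|>\mu^2$. For $|t|\le\mu^2$ take $\sigma=\mu^{-4}$. By Lemma \ref{lem:remove}, Proposition \ref{prop:dyn} then also holds with $H_\sigma$ in place of $H$. Now use \eqref{undress} and \eqref{U}.
\end{proof}

The group $e^{-it\h}$ is uniformly bounded on $H^s$ for $0\le s\le2$. By Duhamel's formula, $\|(e^{-ith_\mu}-e^{-it\h})\vp\|\le C|t|\mu^{-1}\|\vp\|_{H^2}$. We combine this with Proposition \ref{prop:dyn} and interpolate with the trivial bound on $L^2$. For $0\le s\le2$, $|t|\le\mu$ and $H'\in\{H,H_{\mu^{-4}}\}$ the result is
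\begin{equation}\label{interp}
\|(e^{-itH'}\iota-\iota e^{-it\h})\vp\|\le C\Big(\frac{1+|t|}\mu\Big)^{s/2}\|\vp\|_{H^s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Take $\sigma=\mu^{-1}$ and let $\vp_t=e^{-it\h}\vp$. By Lemma \ref{lem:remove} and \eqref{interp} with $s=1$, we have $\|e^{-itH_\sigma}\iota\vp-\iota\vp_t\|=O(\mu^{-1/2})=o(\ve)$. Hence \eqref{undress}, \eqref{U} and Lemma \ref{lem:escape} give
\[
\|D(t)\vp\|^2=\|e^{-itH_\sigma}\beta\vp-\beta\vp_t\|^2+o(\ve^2)=\|\beta\vp\|^2+\|\beta\vp_t\|^2+o(\ve^2).
\]
For $u\in L^2$ we have $\|\beta u\|^2=\sum_{i,j}\int|u(X)|^2m(x_i-x_j)\,dX$, where
\[
m(x)=\frac{4\pi}\mu\int_0^\infty\frac{(1-e^{-\mu r})^2}{(1+r/\mu)^2}\,\frac{\sin(r|x|)}{r|x|}\,\frac{dr}r .
\]
The integral is $2\ln\mu+O(1)$ for $x=0$, and $\ln\mu+O(1)$ for fixed $x\ne0$. Since $|m|\le m(0)$, dominated convergence yields
\[
\ve^{-2}\|\beta u\|^2\longrightarrow\big(8\pi n+4\pi n(n-1)\big)\|u\|^2=4\pi n(n+1)\|u\|^2.\qedhere
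\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mathcal E_s\le2$ and $\mathcal E_s$ increases with $t$, we may assume $t\le\mu$. The upper bound follows from \eqref{undress}, \eqref{U} and \eqref{interp} with $\sigma=\mu^{-4}$.

For the lower bound, Theorem \ref{thm:const} applied to a fixed Gaussian at time $1$ shows that $\mathcal E_s(\mu,t)\ge c\ve$. To obtain the second term, use orthonormal coordinates $X=(y,y')$ with $y=n^{-1/2}\sum_jx_j$. As $W$ depends only on $y'$,
\begin{equation}\label{cm}
e^{it\h}e^{-ith_\mu}=e^{-i\alpha\Delta_y}\otimes(\text{a unitary acting in }y'),\qquad\alpha=\frac{8\pi t}{3\mu}.
\end{equation}
Let $\vp$ be the normalized multiple of $\exp(-\kappa^2y^2/2-y'^2)$, where $1\le\kappa^2\le\mu/t$. Then $\|\vp\|_{H^s}\le C\kappa^s$, and \eqref{cm} gives $|\la e^{-it\h}\vp,e^{-ith_\mu}\vp\ra|\le(1+\alpha^2\kappa^4)^{-3/4}$. The two evolved states thus have distance at least $ct\kappa^2/\mu$. By Theorem \ref{thm:long},
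\[
\|D(t)\vp\|\ge(ct-Ct^{1/2})\,\kappa^2/\mu-C\ve .
\]
Hence there is an integer $t_0$ such that $\mathcal E_s(\mu,t)\ge ct\kappa^{2-s}/\mu-C\ve$ for $t_0\le t\le\mu$. Choose $\kappa^2=\mu/t$ if $s\le2$, and $\kappa=1$ if $s>2$. Together with $\mathcal E_s\ge c\ve$, this proves the claim for $t\ge t_0$.

Let finally $1\le t\le t_0$, and assume $\mu_0\ge t_0$. If $s>2$, then $\delta\le C\ve$ and there is nothing left to show. If $s\le2$, the identity
\[
D(t_0t')=\sum_{l=0}^{t_0-1}e^{-i(t_0-1-l)t'\HN}D(t')\,e^{-ilt'\h}
\]
gives $\mathcal E_s(\mu,1)\ge c\,\mathcal E_s(\mu,t_0)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency follows from Theorem \ref{thm:main} and density. Conversely, suppose that the supremum tends to zero while $t_\mu\ge\tau\mu$ along a sequence, for some $\tau>0$. By Theorem \ref{thm:long} and density, $e^{it\h}e^{-ith_\mu}\vp\to\vp$ at $t=\tau\mu$ along this sequence. By \eqref{cm}, the reduced density matrix of $\vp$ in the variable $y$ then commutes with $\exp(-8\pi i\tau\Delta_y/3)$. This density matrix is compact and nonzero, so the unitary leaves a nonzero finite-dimensional subspace invariant. That is impossible, because it has no eigenvectors.
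\end{proof}

It remains to prove the three estimates. Lemma \ref{lem:remove} is proved in Section \ref{sec:remove}, Proposition \ref{prop:dyn} in Sections \ref{sec:res} and \ref{sec:soft}, and Lemma \ref{lem:escape} in Section \ref{sec:escape}.

\subsection{Removing the infrared regularization}\label{sec:remove}

\begin{proof}[Proof of Lemma \ref{lem:remove}]
Take $\lambda=\lambda_0$ and $H'=H_\sigma-\phi_\sigma$. By \eqref{equiv}, the groups generated by $H$, $H'$ and $H_\sigma$ are uniformly bounded in the norm $\|\cdot\|_+$. Duhamel's formula and \eqref{phisigma} give
\[
\|(e^{-itH_\sigma}-e^{-itH'})\iota\vp\|\le C|t|\sigma^{1/2}\|\vp\|_{H^1}.
\]
Next, $[(1-\theta)f]\le C(\sigma/\mu)^{1/2}$ and $\|v_\sigma-v\|_{L^1}+\int(1-\theta)^2Gb\le C\sigma\le C(\sigma/\mu)^{1/2}$. By Lemma \ref{lem:op}, the norm of $H'-H:\mathcal Q\to\mathcal Q^*$ is at most $C(\sigma/\mu)^{1/2}$. Therefore
\[
\Big|\frac d{dt}\|(e^{-itH'}-e^{-itH})\iota\vp\|^2\Big|\le2\big|\la e^{-itH'}\iota\vp,(H'-H)e^{-itH}\iota\vp\ra\big|\le C\Big(\frac\sigma\mu\Big)^{1/2}\|\vp\|_{H^1}^2.\qedhere
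\]
\end{proof}

\subsection{Expansion of the resolvent}\label{sec:res}

\begin{proposition}\label{prop:res}
For all $\lambda\ge\lambda_0$,
\begin{equation}\label{res}
\|R_\lambda\iota-\iota r_\lambda\|\le C\mu^{-1}\lambda^{-1/2},\qquad\|\iota^*R_\lambda\iota-r_\lambda\|\le C\mu^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\psi\|=1$ and $\vp=r_\lambda\psi$, so that $\|(P^2+\lambda)\vp\|\le C$. The unitaries $\tau_j=e^{-ix_j\cdot\Pf}$ commute with $L$ and $T$, and satisfy $\tau_j^*A_j\tau_j=A$ and $\tau_j^*p_i\tau_j=p_i-\delta_{ij}\Pf$. Define
\[
\Phi_0=\iota\vp,\qquad\Phi_j^\ev=\tau_j(\vp\otimes\eta),\qquad\Phi_j^\od=\tau_j(\vp\otimes\xi+p_j\vp\otimes\zeta).
\]
Let $\Phi^\ev$ and $\Phi^\od$ be the sums over $j$, and put $\Phi'=\Phi^\ev+\Phi^\od$ and $\Phi=\Phi_0+\Phi'$. Each $\Phi_j^\ev$ and $\Phi_j^\od$ is a finite sum of vectors $\tau_j(u\otimes\chi)$, where $\|(P^2+\lambda)^{1/2}u\|\le C$ and $\chi$ is $\eta$, $\xi$ or a component of $\zeta$. By \eqref{c1} and \eqref{VW},
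\begin{equation}\label{sizes}
\lambda^{1/2}\|\Phi'\|+\|V\Phi'\|\le C\mu^{-1},\qquad\|\Phi_j^\ev\|_+\le C,\qquad\|\Phi_j^\od\|_+\le C\mu^{-1/2}.
\end{equation}
We will show that
\begin{align}
\rho:=(H+\lambda)\Phi-\iota\psi&=O_-(\mu^{-1}),\label{rho}\\
\la\Phi,(H+\lambda)\Phi\ra-\la\vp,(h_\mu+\lambda)\vp\ra&=O(\mu^{-2}).\label{energy}
\end{align}
This suffices. The first bound in \eqref{res} follows from $(R_\lambda\iota-\iota r_\lambda)\psi=\Phi'-R_\lambda\rho$. The second concerns a self-adjoint operator, and follows from the identity
\[
\la\psi,(\iota^*R_\lambda\iota-r_\lambda)\psi\ra=\la\rho,R_\lambda\rho\ra-\big(\la\Phi,(H+\lambda)\Phi\ra-\la\vp,\psi\ra\big),
\]
which holds because $\iota^*\Phi=\vp$.

\smallskip
\textit{Step 1: The action of the individual terms.}
Since $|\Pf|\le T$, we have $\|(\mu T)^{-1/2}\Pf\chi\|\le\mu^{-1}\|L^{1/2}\chi\|$. Hence, for the vectors above,
\begin{equation}\label{KL}
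(K-L)\tau_j(u\otimes\chi)=P\cdot\tau_j(Pu\otimes\chi)-\tau_j(p_ju\otimes\Pf\chi)=O_-(\mu^{-1}).
\end{equation}
Next, $A_i\tau_j(u\otimes\chi)=\tau_j\,u\int e^{ik(x_i-x_j)}f(k)a_k\chi\,dk$. Thus \eqref{c2} and \eqref{hardy2} give
\begin{equation}\label{cross}
\|A_i\Phi_j^\ev\|\le C\mu^{-3/2},\qquad\|A_i\Phi_j^\od\|\le C\mu^{-2}\qquad(i\ne j).
\end{equation}
For two annihilation operators we find $A_i^2\Phi_j^\ev=-\iota\,\check g(x_i-x_j)\vp$, where
\[
0\le g(q)=\int\frac{2\,(f(k)\cdot f(q-k))^2}{q^2+\mu|k|+\mu|q-k|}\,dk\le\frac{2\int|f|^4}{\mu|q|}\le\frac C{\mu^2|q|}.
\]
We have $\check g(0)=e_0$, and \eqref{hardy1} applies when $i\ne j$. Together with \eqref{c3} this shows
\begin{equation}\label{AA}
\sum_iA_i^2\Phi^\ev=-ne_0\Phi_0+O_-(\mu^{-2}),\qquad A_i^2\Phi^\od=O_-(\mu^{-3/2}).
\end{equation}
Finally, $\tau_j^*I_j^\od\tau_j=2p_j\cdot(A+A^*)-2(A^*\cdot\Pf+\Pf\cdot A)$. The definitions \eqref{cloud} therefore produce the cancellations
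\begin{align}
L\Phi_j^\ev+A_j^{*2}\Phi_0&=0,\label{can1}\\
L\Phi_j^\od+I_j^\od(\Phi_0+\Phi_j^\ev)&=\tau_j\big(p_j\vp\otimes(2(A+A^*)\eta-\zeta)\big)=O_-(\mu^{-3/2}),\label{can2}
\end{align}
where the estimate uses \eqref{a1}, \eqref{c1} and \eqref{c3}. For $i\neq j$ we have $\|p_i\Phi_j^\ev\|\le C\mu^{-1}$, so $I_i^\od\Phi_j^\ev=O_-(\mu^{-3/2})$ by \eqref{a1} and \eqref{cross}. Consequently
\begin{equation}\label{can3}
L\Phi^\od+I^\od(\Phi_0+\Phi^\ev)=O_-(\mu^{-3/2}).
\end{equation}

\smallskip
\textit{Step 2: Proof of \eqref{rho}.}
Put $\widetilde V=V+ne_0+\lambda$. By \eqref{can1},
\begin{align*}
\rho&=\iota(P^2+V-h_\mu)\vp+(K-L+\widetilde V)\Phi'+\big[L\Phi^\od+I^\od(\Phi_0+\Phi^\ev)\big]\\
&\quad+\Big[ne_0\Phi_0+\sum_iA_i^2\Phi'\Big]+I^\od\Phi^\od+\sum_i(2A_i^*\cdot A_i+A_i^{*2})\Phi' .
\end{align*}
Each of the six terms is $O_-(\mu^{-1})$. For the first use \eqref{VW}, and for the second \eqref{KL} and \eqref{sizes}. The two brackets are covered by \eqref{can3} and \eqref{AA}. The last two terms are bounded by Lemma \ref{lem:op} and \eqref{sizes}.

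\smallskip
\textit{Step 3: Proof of \eqref{energy}.}
Sorting the terms by the parity of the boson number, we have
\begin{align}
\la\Phi,(H+\lambda)\Phi\ra&=\la\vp,(P^2+\widetilde V)\vp\ra+\la\Phi',(K-L+\widetilde V)\Phi'\ra+S^\ev+S^\od,\label{split}\\
S^\ev&=\la\Phi^\ev,L\Phi^\ev\ra+\la\Phi_0+\Phi^\ev,I^\ev(\Phi_0+\Phi^\ev)\ra,\notag\\
S^\od&=\la\Phi^\od,(L+I^\ev)\Phi^\od\ra+2\Re\la\Phi^\od,I^\od(\Phi_0+\Phi^\ev)\ra.\notag
\end{align}

We claim that the second term in \eqref{split} is $O(\mu^{-2})$. For $\widetilde V$ this follows from \eqref{sizes}. By \eqref{KL}, the matrix element of $K-L$ between $\tau_i(u\otimes\chi)$ and $\tau_j(u'\otimes\chi')$ equals
\[
\big\la\tau_i(Pu\otimes\chi),\tau_j(Pu'\otimes\chi')\big\ra-\big\la\tau_i(u\otimes\chi),\tau_j((p_i+p_j)u'\otimes\Pf\chi')\big\ra .
\]
It vanishes unless the boson numbers of $\chi$ and $\chi'$ have the same parity. The first product is $O(\mu^{-2})$ by \eqref{c1}. In the odd case, the second is at most $C\|T^{1/2}\chi\|\|T^{1/2}\chi'\|\le C\mu^{-2}$. In the even case it equals
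\[
-i\int\overline\vp\,(\nabla w)(x_i-x_j)\cdot(p_i+p_j)\vp\,dX,\qquad w(x)=\la\eta,e^{ix\cdot\Pf}\eta\ra .
\]
For $i=j$ this is zero, since $w$ is even. For $i\ne j$ we integrate by parts in $x_i$ and use $|w|\le C\mu^{-2}$ and $\|\vp\|_{H^2}\le C$. This proves the claim.

For the even part, \eqref{can1}, \eqref{AA}, \eqref{cross} and \eqref{c1} give
\begin{equation}\label{Se}
S^\ev=\sum_i\big(\la\Phi_0,A_i^2\Phi^\ev\ra+2\|A_i\Phi^\ev\|^2\big)=n\big(-e_0+2\|A\eta\|^2\big)\|\vp\|^2+O(\mu^{-2}).
\end{equation}

For the odd part, recall that $\|\Phi_i^\od\|_+\le C\mu^{-1/2}$. Thus $\la\Phi^\od,I^\ev\Phi^\od\ra=O(\mu^{-2})$ by \eqref{a1} and \eqref{AA}, and \eqref{can3} gives $S^\od=-\la\Phi^\od,L\Phi^\od\ra+O(\mu^{-2})$. For $i\neq j$, \eqref{can2} yields
\[
-\la\Phi_i^\od,L\Phi_j^\od\ra=2\la A_j\Phi_i^\od,p_j(\Phi_0+\Phi_j^\ev)\ra+2\la p_j\Phi_i^\od,A_j\Phi_j^\ev\ra+O(\mu^{-2}).
\]
The first product is $O(\mu^{-2})$ by \eqref{cross}. So is the second, because $\|(\mu T)^{1/2}p_j\Phi_i^\od\|\le C\mu^{-1/2}$ by \eqref{c1} and $\|(\mu T)^{-1/2}A_j\Phi_j^\ev\|\le C\mu^{-3/2}$ by \eqref{c3}. For $i=j$, reflection and rotation symmetry give
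\[
\la\Phi_j^\od,L\Phi_j^\od\ra=\|L^{1/2}\xi\|^2\|\vp\|^2+\tfrac13\|L^{1/2}\zeta\|^2\|p_j\vp\|^2 .
\]
Since $|L^{-1}-L(L+1)^{-2}|\le L^{-3/2}$, Lemma \ref{lem:int} shows that
\[
\tfrac13\|L^{1/2}\zeta\|^2=\frac43\int\frac{|f|^2\,dk}{k^2+\mu|k|}+O(\mu^{-2})=\frac{8\pi}{3\mu}+O(\mu^{-2}).
\]
We insert these results into \eqref{split}, replace $V$ by $-W$ using \eqref{VW}, and recall \eqref{e1}. This gives \eqref{energy}.
\end{proof}

\subsection{Soft bosons and the dressed dynamics}\label{sec:soft}

The first bound in \eqref{res} alone would only reach times of order $\mu$. We now improve it at low energies. Let $\lambda_0\le\lambda\le\mu$, $\Pi_0=\one(h_\mu\le\lambda)$ and $\Pi=\one(H\le3\lambda)$. Define
\[
\mathbf j(k)=2\sum_je^{-ikx_j}f(k)\cdot p_j,\qquad\mathbf a(k)=2\sum_je^{-ikx_j}f(k)\cdot(A_j+A_j^*),
\]
so that $[a_k,H]=\mu|k|a_k+\mathbf j(k)+\mathbf a(k)$. With $\Sigma=\{\mu^{-2}\le|k|\le1\}$ we correct $\iota$ by one soft boson:
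\[
J\vp=\iota\vp+\int a_k^*\,\iota Y(k)\vp\,dk,\qquad Y(k)=-\one_\Sigma(k)\frac{\mathbf j(k)}{\mu|k|}.
\]
We have $\|\mathbf j(k)\Pi_0\|\le C\lambda^{1/2}|f(k)|$. It follows that
\begin{equation}\label{J}
\int_\Sigma\frac{|f|^2\,dk}{(\mu|k|)^2}\le\frac{C\ln\mu}{\mu^3}\le\frac C{\mu^2},\qquad\|(J-\iota)\Pi_0\|\le\frac{C\lambda^{1/2}}\mu .
\end{equation}

\begin{lemma}\label{lem:inter}
The operator $\widetilde J=\Pi J\Pi_0$ satisfies
\begin{equation}\label{inter}
\|\widetilde J-\iota\Pi_0\|\le C\lambda^{1/2}\mu^{-1},\qquad\|H\widetilde J-\widetilde Jh_\mu\|\le C\lambda^2\mu^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $Z=(1-\Pi)\iota\Pi_0$ obeys
\[
Z=\big(R_\lambda Z-(1-\Pi)(R_\lambda\iota-\iota r_\lambda)\big)(h_\mu+\lambda)\Pi_0 .
\]
Since $\|R_\lambda(1-\Pi)\|\le(4\lambda)^{-1}$ and $\|(h_\mu+\lambda)\Pi_0\|\le2\lambda$, \eqref{res} gives $\|Z\|\le\frac12\|Z\|+C\lambda^{1/2}\mu^{-1}$. With \eqref{J} this proves the first bound.

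For the second, let $\vp=\Pi_0\vp$ be normalized, and put
\[
\psi=(h_\mu+\lambda)\vp,\qquad\Xi=R_\lambda J\psi,\qquad\Theta=\Xi-J\vp,\qquad\nu=\lambda+\mu|k| .
\]
Then $(H\widetilde J-\widetilde Jh_\mu)\vp=-(H+\lambda)\Pi\Theta$, so we must show $\|\Pi\Theta\|\le C\lambda\mu^{-2}$. By \eqref{res} and \eqref{J}, the vacuum component
\[
\iota^*\Theta=(\iota^*R_\lambda\iota-r_\lambda)\psi+(R_\lambda\iota-\iota r_\lambda)^*(J-\iota)\psi
\]
has norm at most $C\lambda\mu^{-2}$. For the other components, \eqref{equiv} implies
\[
\|\Pi(1-\iota\iota^*)\Theta\|^2\le C\lambda\,\la\Theta,N(\lambda+\mu T)^{-1}\Theta\ra\le C\lambda\int\nu^{-1}\|a_k\Theta\|^2dk .
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\int\nu^{-1}\|a_k\Theta\|^2\,dk\le C\lambda\mu^{-4}.
\end{equation}

From \eqref{number}, \eqref{res} and \eqref{J} we know that
\begin{equation}\label{Xi}
\lambda^{1/2}\|(N+1)^{1/2}\Xi\|\le\|(N+1)^{1/2}\Xi\|_+\le C\lambda^{1/2},\qquad\|\Xi-\iota\vp\|\le C\lambda^{1/2}\mu^{-1}.
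\end{equation}
In particular $a_k\Xi\in\mathcal Q$ for almost every $k$. Applying $a_k$ to $(H+\lambda)\Xi=J\psi$, sector by sector, gives the pull-through formula
\begin{equation}\label{pull}
a_k\Xi=R_\nu\big(\iota Y(k)\psi-\mathbf j(k)\Xi-\mathbf a(k)\Xi\big).
\end{equation}

The current $\mathbf j(k)$ is almost conserved for small $k$. Indeed, $[P^2,e^{-ikx_j}]=e^{-ikx_j}(k^2-2k\cdot p_j)$. Moreover, the two forces within each pair are opposite, so that
\[
\Big|\sum_je^{-ikx_j}\nabla_jW\Big|\le\sum_{i<j}\frac{4\pi^2\,|e^{-ikx_i}-e^{-ikx_j}|}{|x_i-x_j|^2}\le|k|\,W .
\]
By Hardy's inequality, the commutator $[h_\mu,\mathbf j(k)]$, a priori a map from $H^2$ to $H^{-1}$, maps $H^2$ to $L^2$ with norm at most $C|k||f|$ for $|k|\le1$. Since $h_\mu\vp\in H^1$, we conclude that $\mathbf j(k)\vp\in D(h_\mu)$, and
\begin{equation}\label{comm}
\|[h_\mu,\mathbf j(k)]\vp\|\le C\lambda|k||f|,\qquad\|(h_\mu+\nu)\mathbf j(k)\vp\|\le C\lambda^{1/2}\nu|f|\qquad(k\in\Sigma).
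\end{equation}
Let $z(k)=(h_\mu+\nu)Y(k)\vp-Y(k)\psi+\mathbf j(k)\vp$. Then \eqref{pull} becomes
\begin{equation}\label{four}
a_k\Theta=(R_\nu\iota-\iota r_\nu)(h_\mu+\nu)Y(k)\vp-R_\nu\iota z(k)-R_\nu\mathbf j(k)(\Xi-\iota\vp)-R_\nu\mathbf a(k)\Xi .
\end{equation}
We estimate the contribution of each term to \eqref{goal} with Lemma \ref{lem:int}.

\smallskip
\textit{First term.} By \eqref{res} at the point $\nu$ and by \eqref{comm}, its norm is at most $C\mu^{-1}(\lambda\nu)^{1/2}\one_\Sigma|f|/(\mu|k|)$. By \eqref{J} it contributes at most $C\lambda\mu^{-4}$.

\smallskip
\textit{Second term.} On $\Sigma$ we have $z=-[h_\mu,\mathbf j]\vp/(\mu|k|)$, and elsewhere $z=\mathbf j\vp$. The contribution is at most
\[
\frac{C\lambda^2}{\mu^2}\int\frac{|f|^2}{\nu^3}\,dk+C\lambda\int_{|k|<\mu^{-2}}\frac{dk}{\mu|k|}+C\lambda\int_{|k|>1}\frac{dk}{(\mu|k|)^4}\le\frac{C\lambda}{\mu^4}.
\]

\smallskip
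\textit{Third term.} From $e^{-ikx_j}p_j=(p_j+k)e^{-ikx_j}$ we get $\|R_\nu\mathbf j(k)\|\le C|f|(\nu^{-1/2}+\mu^{-1})$. By \eqref{Xi} the contribution is at most
\[
C\lambda\mu^{-2}\int|f|^2\big(\nu^{-2}+\mu^{-2}\nu^{-1}\big)dk\le C\lambda\mu^{-4}.
\]

\smallskip
\textit{Fourth term.} By \eqref{a1} and \eqref{Xi}, $\|R_\nu A_j\Xi\|\le C\nu^{-1}(\lambda/\mu)^{1/2}$. For the creation operators write
\[
R_\nu A_j^*\Xi=(K+\nu)^{-1}A_j^*\Xi-R_\nu(H-K)(K+\nu)^{-1}A_j^*\Xi .
\]
In the first summand we keep in $K$ only the energy of the created boson. Its norm is then at most
\[
\|(\mu\omega+\nu)^{-1}f\|\,\|(N+1)^{1/2}\Xi\|\le C\nu^{-1/4}\|(\mu\omega)^{-3/4}f\|\le C\mu^{-1}\nu^{-1/4},
\]
where $\nu$ is held fixed inside the norms. By \eqref{form}, with $\nu$ in place of $\lambda$, and by \eqref{a1}, the second summand has norm at most $C\nu^{-1/2}(\nu^{-1/2}+\mu^{-1/2})\mu^{-1/2}$. Altogether
\[
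\|R_\nu\mathbf a(k)\Xi\|\le C|f(k)|\big((\lambda/\mu)^{1/2}\nu^{-1}+\mu^{-1}\nu^{-1/4}\big),
\]
which contributes at most $C\mu^{-4}$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyn}]
By Lemma \ref{lem:inter} and Duhamel's formula for $e^{-itH}\widetilde J-\widetilde Je^{-ith_\mu}$,
\begin{equation}\label{local}
\|(e^{-itH}\iota-\iota e^{-ith_\mu})\one(h_\mu\le\lambda)\|\le C\big(\lambda^{1/2}\mu^{-1}+|t|\lambda^2\mu^{-2}\big),\qquad\lambda_0\le\lambda\le\mu .
\end{equation}
Let $\lambda_m=2^m\lambda_0$. Decompose $\vp$ into $\vp_0=\one(h_\mu\le\lambda_0)\vp$ and $\vp_m=\one(\lambda_{m-1}<h_\mu\le\lambda_m)\vp$ for $m\ge1$. Then $\|\vp_m\|\le C\lambda_m^{-1}\|\vp\|_{H^2}$. Put $M=\mu(1+|t|)^{-1/2}$. We use \eqref{local} if $\lambda_m\le M$, and unitarity otherwise. The claim follows from
\[
\sum_{\lambda_m\le M}\big(\lambda_m^{-1/2}\mu^{-1}+|t|\lambda_m\mu^{-2}\big)+\sum_{\lambda_m>M}\lambda_m^{-1}\le\frac CM.\qedhere
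\]
\end{proof}

\subsection{Escape of the radiation}\label{sec:escape}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
By \eqref{U} and density, we may assume that $u$ and $u'$ are polynomials times $e^{-X^2}$. After exchanging them if necessary, $t>0$. In this proof constants may depend on $t,u,u'$, but not on $\mu$.

For real $\vt$, let $\mathcal U_\vt$ be the unitary induced by the substitutions $X\mapsto e^\vt X$ and $k\mapsto e^{-\vt}k$. It leaves the phases $e^{\pm ikx_j}$ invariant. Thus $H(\vt)=\mathcal U_\vt H_\sigma\mathcal U_\vt^*$ arises from \eqref{Hsigma} by the replacements
\[
P\to e^{-\vt}P,\qquad T\to e^{-\vt}T,\qquad g\to e^{-3\vt/2}g(e^{-\vt}\,\cdot\,),\qquad v_\sigma\to e^{-3\vt}v_\sigma(e^{-\vt}\,\cdot\,),
\]
where $g$ is $\theta f$ or $(1-\theta)G$. We continue the kernels of all terms holomorphically to $|\vt|<\frac12$. There $\Re e^{-\vt}\ge\frac12$, and so
\[
|\mu+e^{-\vt}|k||\ge\tfrac12(\mu+|k|),\quad|1-\theta(e^{-\vt}k)|\le e^{-\mu|k|/2},\quad|\theta(e^{-\vt}k)|\le C\min\{1,\mu|k|\}.
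\]
The proof of \eqref{form} used only upper bounds on the moduli of the kernels. It therefore applies to $H(\vt)-e^{-2\vt}P^2-e^{-\vt}\mu T$. For large $\mu$, it follows that $H(\vt)$ is a holomorphic family of closed sectorial forms on $\mathcal Q$, bounded in modulus by $C(K+1)$, and that
\begin{equation}\label{sector}
\Re H(\vt)\ge cK-C\quad(|\vt|<\tfrac12),\qquad\Re\big(iH(\vt_0)\big)\ge cK-C\quad(\vt_0=i/4).
\end{equation}
Hence $iH(\vt_0)$ is m-sectorial, with vertex and angle independent of $\mu$. It generates a holomorphic semigroup, for which $\|e^{-itH(\vt_0)}\|+\|H(\vt_0)e^{-itH(\vt_0)}\|\le C$ \cite[Section IX.1.6]{Kato}. With \eqref{sector} we obtain
\begin{equation}\label{smooth}
\|(K+1)^{1/2}e^{-itH(\vt_0)}\|\le C .
\end{equation}

The vectors $\Psi_\vt=\mathcal U_\vt\beta u$ and $\Psi'_\vt=\mathcal U_\vt\beta u'$ also extend holomorphically to $|\vt|<\frac12$. They satisfy $\|\Psi_\vt\|\le C\ve$ and
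\begin{equation}\label{weak}
\|(K+1)^{-1/2}\Psi'_\vt\|^2\le C\int\frac{\min\{1,\mu|k|\}^2\,b(k)^2}{1+\mu|k|}\,dk\le\frac C\mu .
\end{equation}
For $\Re z<-C$ the identity
\[
\la\beta u',(H_\sigma-z)^{-1}\beta u\ra=\la\Psi'_{\bar\vt},(H(\vt)-z)^{-1}\Psi_\vt\ra
\]
holds for real $\vt$, and hence for $\vt=\vt_0$ by analyticity. By \eqref{sector} it extends in $z$ to the connected set $\{\Re z<-C\}\cup\{\Im z>C\}$. On the second half-plane, both resolvents are Laplace transforms of the corresponding evolutions. Uniqueness of the Laplace transform, \eqref{smooth} and \eqref{weak} now give
\[
|\la\beta u',e^{-itH_\sigma}\beta u\ra|=|\la\Psi'_{\bar\vt_0},e^{-itH(\vt_0)}\Psi_{\vt_0}\ra|\le C\mu^{-1/2}\ve=o(\ve^2).\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:dress}}

We follow \cite{Nelson,GW} and \cite[Appendix A]{CM}. Let $g=\theta b\one_{|k|\le\Lambda}$ and $U=\exp(a^*(g_X)-a(g_X))$. Since $g$ is real and even, $\Re\la g_X,kg_j\ra=0$. The commutation relations then give
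\[
Ua_kU^*=a_k-g_X(k),\qquad Up_jU^*=p_j+\phi(kg_j).
\]
In particular $U$ and $U^*$ preserve $\mathcal Q$. After normal ordering we have, with $G^\Lambda=G\one_{|k|\le\Lambda}$,
\begin{align*}
UP^2U^*&=P^2+I(kg)-\phi((k^2g)_X)+n\|kg\|^2,\\
U\mu TU^*&=\mu T-\phi((\mu\omega g)_X)+\mu\|\omega^{1/2}g_X\|^2,\\
U\phi(G^\Lambda_X)U^*&=\phi(G^\Lambda_X)-2\Re\la G^\Lambda_X,g_X\ra .
\end{align*}
Add these identities and use $(k^2+\mu\omega)b=G$ and $E_\Lambda=n\int G^\Lambda b\,dk+ne_0$. The result is that $U(H^{\rm N}_\Lambda+E_\Lambda)U^*$ equals \eqref{Hsigma} with all momentum integrals restricted to $|k|\le\Lambda$. These forms satisfy \eqref{form}, and hence the first part of \eqref{equiv}, uniformly in $\Lambda$.

Now let $\Lambda\to\infty$. Then $[f\one_{|k|>\Lambda}]\to0$, the function $(1-\theta)G$ decays exponentially, and $|v_\sigma|\le C\mu\Lambda^{-1}|k|^{-2}$ for $|k|>\Lambda$. By Lemmas \ref{lem:hardy} and \ref{lem:op}, the forms converge to $H_\sigma$ in norm as maps $\mathcal Q\to\mathcal Q^*$. The operators therefore converge in the norm resolvent sense. Since $U\to U_\sigma$ strongly, $H^{\rm N}_\Lambda+E_\Lambda$ converges to $U_\sigma^*H_\sigma U_\sigma$ in the strong resolvent sense.\qed

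\begin{thebibliography}{99}
\bibitem{AC} J.~Aguilar and J.~M.~Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, \emph{Commun. Math. Phys.} 22 (1971), 269--279.
\bibitem{CM} E.~C\'ardenas and D.~Mitrouskas, The renormalized Nelson model in the weak coupling limit, \emph{J. Phys. A} 58 (2025), 175201. Numbering refers to arXiv:2412.01670.
\bibitem{CM2} E.~C\'ardenas and D.~Mitrouskas, Radiative corrections to the dynamics of a tracer particle coupled to a Bose scalar field, arXiv:2405.05251.
\bibitem{Davies} E.~B.~Davies, Particle-boson interactions and the weak coupling limit, \emph{J. Math. Phys.} 20 (1979), 345--351.
\bibitem{Fr} J.~Fr\"ohlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, \emph{Ann. Inst. H. Poincar\'e A} 19 (1973), 1--103.
\bibitem{GW} M.~Griesemer and A.~W\"unsch, On the domain of the Nelson Hamiltonian, \emph{J. Math. Phys.} 59 (2018), 042111.
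\bibitem{GHL} M.~Gubinelli, F.~Hiroshima and J.~L\H orinczi, Ultraviolet renormalization of the Nelson Hamiltonian through functional integration, \emph{J. Funct. Anal.} 267 (2014), 3125--3153.
\bibitem{HHS} C.~Hainzl, M.~Hirokawa and H.~Spohn, Binding energy for hydrogen-like atoms in the Nelson model without cutoffs, \emph{J. Funct. Anal.} 220 (2005), 424--459; arXiv:math-ph/0312025.
\bibitem{H98} F.~Hiroshima, Weak coupling limit with a removal of an ultraviolet cutoff for a Hamiltonian of particles interacting with a massive scalar field, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998), 407--423.
\bibitem{H99} F.~Hiroshima, Weak coupling limit and removing an ultraviolet cutoff for a Hamiltonian of particles interacting with a quantized scalar field, \emph{J. Math. Phys.} 40 (1999), 1215--1236.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
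\bibitem{Nelson} E.~Nelson, Interaction of nonrelativistic particles with a quantized scalar field, \emph{J. Math. Phys.} 5 (1964), 1190--1197.
\bibitem{TT} L.~Tenuta and S.~Teufel, Effective dynamics for particles coupled to a quantized scalar field, \emph{Commun. Math. Phys.} 280 (2008), 751--805.
\bibitem{Teufel} S.~Teufel, Effective $N$-body dynamics for the massless Nelson model and adiabatic decoupling without spectral gap, \emph{Ann. Henri Poincar\'e} 3 (2002), 939--965.
\end{thebibliography}
\end{document}
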